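\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}

\begin{document}
\pagestyle{plain}

\title{Counting Solutions of Word Equations:\\ Fractional Degrees of Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the number of solutions of a word equation can grow like a fractional
power of their length. An explicit system of three equations, without constraints
and without involution, has $\Theta(N^{\delta})$ solutions of length at most $N$,
where $2<\delta\le 8/3$. Moreover, for every $\varepsilon>0$, every sufficiently
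large real number is within $\varepsilon$ of the degree of growth of some word
equation.

The tool is an exact description of all solutions for a family of non-quadratic
equations: they are in bijection with the plays of a game in which markers jump
between tiles. For this family, the conjectured exponential bound on shortest
solutions is equivalent to a polynomial bound on shortest plays. The conjecture
itself remains open.
\end{abstract}

\section*{Introduction}
Makanin~\cite{mak77} proved that one can decide whether a word equation has a
solution, and Plandowski~\cite{pla04} brought the problem down to \PSPACE.
The recompression method of Je\.z~\cite{jez16} gave a short proof of this bound.
With its help Diekert, Je\.z and Plandowski~\cite{djp16} described the set of
\emph{all} solutions by a finite graph whose edges carry substitutions, even in the
presence of an involution and of rational constraints. They deduced that finiteness
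of the solution set can be tested in \PSPACE. Ciobanu, Diekert and
Elder~\cite{cde16} then showed that solution sets are EDT0L languages.

These graphs are produced by an exhaustive search, and little is known about their
shape. Two questions depend on it. The first one concerns short paths: does every
satisfiable equation have a solution of singly exponential length? By a theorem of
Plandowski and Rytter~\cite{pr98} a positive answer would confirm their conjecture
that satisfiability is \NP-complete. Membership in \NP{} was shown for regular
equations by Day and Manea~\cite{dm20} and for quadratic equations with a linear
side by Yonemoto~\cite{yon26}. In both classes no variable occurs more than twice.

The second question concerns cycles: what does an infinite solution set look like,
and how large is it? The familiar sources of infinitely many solutions are free
factors, powers with a free exponent, and Euclid's algorithm, which is behind the
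equations related to Sturmian words~\cite{ip00}; see~\cite{dnt25} for recent work
on powers. A free factor over two letters yields exponentially many solutions of
length at most $N$. An exponent yields about $N$ of them, and Euclid's algorithm
about $N^2$. One may therefore expect that polynomial growth always has an integer
degree, as it does for context-free languages.

We show that this is far from true. The system
\begin{equation}\label{eq:intro}
Y a_0 P=a_0XY,\qquad Z a_1 P'=a_1X,\qquad Q\,b_0X=XYb_1Z\,b_0
\end{equation}
with constants $a_0,a_1,b_0,b_1$ has $\Theta(N^\delta)$ solutions of length at most
$N$, for some $\delta$ with $2<\delta\le 8/3$. It belongs to a sequence of systems
whose degrees increase strictly, but at most logarithmically. It follows that the
gaps in the set of all degrees of word equations tend to zero. To our knowledge, no
word equation with a non-integer degree was known before.

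We do not answer the first question. Our description of solutions does turn it,
for a family of non-quadratic equations, into a question about a finite game with a
one-line rule. A proof of the exponential bound has to give a polynomial bound on
shortest plays of this game, and a \PSPACE-hardness proof for the game would show
that word equations are \PSPACE-complete. We could establish neither.

Several ideas below come from outside the theory of word equations. The game is a
subtractive algorithm in the spirit of Rauzy induction~\cite{rau79}. It was found by
viewing equations as interval translation mappings, which were introduced by
Boshernitzan and Kornfeld~\cite{bk95}. The recursion behind~\eqref{eq:intro} is
closely related to the renormalisation of such mappings by Bruin and
Troubetzkoy~\cite{bt03}, whose fractal parameter set is studied by Artigiani, Hubert
and Skripchenko~\cite{ahs24}. Non-integer exponents for orbits of matrix semigroups
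are known from the Markoff--Hurwitz equation, by work of Baragar~\cite{bar94} and of
Gamburd, Magee and Ronan~\cite{gmr19}. Related phenomena occur for curves on
non-orientable surfaces~\cite{gen17}. Our counting argument follows the pattern
usual there: runs of equal generators are grouped, and the exponent is the abscissa
of convergence of a series. None of these results is needed in the proofs.

\subsubsection*{Outline}
Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:game} introduces the
game and its equations, states the main technical lemma, and derives from it the
description of all solutions. The lemma is proved in Section~\ref{sec:step}.
Section~\ref{sec:short} compares shortest solutions with shortest plays. The results
on growth are obtained in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Word equations and their growth}
Let $A$ be a finite alphabet of constants with $|A|\ge2$, and let $\Omega$ be a
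finite set of variables. A \emph{word equation} is an expression $U=V$ with
$U,V\in(A\cup\Omega)^*$. A \emph{solution} is a map $\sigma:\Omega\to A^*$ which
makes the two sides equal when it is extended to a homomorphism fixing $A$. Its
\emph{length} is $|\sigma|=\sum_{X\in\Omega}|\sigma(X)|$.

We need not distinguish equations from finite systems. As is well known, for
distinct $a,b\in A$ the system $U_1=V_1,\dots,U_r=V_r$ has the same solutions as the
equation
\[
U_1a\cdots U_ra\,U_1b\cdots U_rb=V_1a\cdots V_ra\,V_1b\cdots V_rb .
\]

\begin{definition}
For an equation $E$ let $f_E(N)$ be the number of its solutions of length at most
$N$. We say that $E$ has \emph{degree} $\delta$ if $f_E(N)=\Theta(N^\delta)$.
\end{definition}

\begin{lemma}\label{lem:sum}
Let $E_1$ and $E_2$ be equations over $A$ with disjoint sets of variables and with
degrees $\delta$ and $\delta'$. Then the system $E$ consisting of both has degree
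$\delta+\delta'$.
\end{lemma}
\begin{proof}
We have $f_{E_1}(N/2)f_{E_2}(N/2)\le f_E(N)\le f_{E_1}(N)f_{E_2}(N)$.
\qed
\end{proof}

\subsection{Prefix and suffix conditions}\label{sec:prefix}
For a non-empty word $v$ let $v^\omega=vvv\cdots$ and ${}^\omega v=\cdots vvv$.
Recall that $w$ is a prefix of $v^\omega$ if and only if it is a prefix of $vw$.
Hence $w$ is a prefix of $uv^\omega$ if and only if there are words $p,z,z'$ with
\begin{equation}\label{eq:prefix}
wp=uz\qquad\text{and}\qquad zz'=vz .
\end{equation}
In this case one can choose $|z|=|w|$, $|p|=|u|$ and $|z'|=|v|$. The symmetric
statements hold for suffixes.

\section{Game representation of all solutions}\label{sec:game}
This section contains everything that is needed in order to use the game. The proof
of Lemma~\ref{lem:main} is postponed to Section~\ref{sec:step}.

\subsection{The game}
\begin{definition}
A \emph{board} consists of a finite set $T$ of \emph{tiles}, disjoint finite sets
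$\cP$ of \emph{prefix markers} and $\cS$ of \emph{suffix markers}, and two maps
$p:T\to\cP$ and $s:T\to\cS$.

A \emph{position} is a map $h:\cP\cup\cS\to T$. In the position $h$ the
\emph{guide} of a prefix marker $c$ is $s(h(c))$, and the guide of a suffix marker
$d$ is $p(h(d))$. The \emph{move} of a marker puts it on the tile of its guide and
leaves all other markers in place.

A \emph{play} from $h$ to a position $\pi$ is a finite, possibly empty, sequence of
markers whose successive moves lead from $h$ to $\pi$.
\end{definition}

So every tile displays the names of two markers, one of each kind. A marker reads the
name of the opposite kind and joins that marker. In particular, no marker is its own
guide. If a marker and its guide already share a tile, then the move does not change
the position, but it still counts as a move.

A tile that has become empty stays empty. We call a board with a target position
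$\pi$ \emph{tight} if $|\cP|+|\cS|=|T|+1$ and $\pi$ is surjective. In this case all
positions of a play that ends in $\pi$ are surjective. In each of them exactly two
markers share a tile, and we call them the \emph{pair} of the position.

\subsection{The equation of a position}
We use $2|T|$ distinct constants $a_t,b_t$, where $t\in T$. The alphabet $A$ may
contain further letters. Let $h$ be a position and let $x=(x_m)_{m\in\cP\cup\cS}$ be
a tuple of words. For every tile $t$ define a right-infinite word $F_t$ and a
left-infinite word $G_t$ by
\begin{equation}\label{eq:FG}
F_t=a_t\,x_{s(t)}\,F_{h(s(t))},\qquad\qquad
G_t=G_{h(p(t))}\,x_{p(t)}\,b_t .
\end{equation}
Every step of these recursions produces a letter, so $F_t$ and $G_t$ are uniquely
determined by $h$ and $x$.

\begin{definition}
Let $h$ and $\pi$ be positions. The tuple $x$ is a \emph{solution of $E(h,\pi)$} if
\begin{itemize}
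\item $x_c\,a_{\pi(c)}$ is a prefix of $F_{h(c)}$ for all $c\in\cP$, and
\item $b_{\pi(d)}\,x_d$ is a suffix of $G_{h(d)}$ for all $d\in\cS$.
\end{itemize}
\end{definition}

These conditions can be written as word equations. After at most $|T|$ steps the
recursion for $F_t$ repeats a tile. Thus $F_t=uv^\omega$, where $uv$ is a product of
at most $|T|$ factors $a_{t'}x_{s(t')}$ which can be read off from $h$. The same holds
for $G_t$. Replace every $x_m$ by a variable and express every condition
by~\eqref{eq:prefix}, with three new variables each. We denote the resulting system
by $\widehat E(h,\pi)$. The solutions of $E(h,\pi)$ are exactly the restrictions of
the solutions of $\widehat E(h,\pi)$.

To a move we attach an \emph{operator} on tuples. Let the marker $m$ have the tile
$t$ and the guide $g$ in the position $h$. The operator $\phi_{h,m}$ changes only the
entry $x_m$, which it replaces by
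\[
a_t\,x_g\,x_m\quad\text{if }m\in\cP,\qquad\qquad
x_m\,x_g\,b_t\quad\text{if }m\in\cS .
\]
This operator is injective. The \emph{weight} of a marker $m$ in the tuple $x$ is
$|x_m|+1$. Thus $\phi_{h,m}$ adds the weight of $g$ to the weight of $m$.

The following lemma is our main technical statement. It holds for all boards.

\begin{lemma}\label{lem:main}
Let $h$ and $\pi$ be positions, let $m$ be a marker, and let $h'$ result from $h$ by
the move of $m$.
\begin{enumerate}
\item[(a)] The tuple of empty words solves $E(h,\pi)$ if and only if $h=\pi$.
\item[(b)] Let $x$ solve $E(h,\pi)$, and let $x_m$ be non-empty and at least as long
as every other entry. Then $x=\phi_{h,m}[x']$ for a solution $x'$ of $E(h',\pi)$.
\item[(c)] Let $x'$ solve $E(h',\pi)$ and let $x=\phi_{h,m}[x']$. If $x_m$ is
strictly longer than every other entry of $x$, then $x$ solves $E(h,\pi)$.
\end{enumerate}
\end{lemma}

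\subsection{Solutions and plays}
In the tight case the side condition in (c) always holds. This gives a description
of all solutions in which every solution occurs exactly once.

\begin{theorem}\label{thm:plays}
Consider a tight board with target $\pi$, and a position $h$. To a play
$m_1,\dots,m_r$ through the positions $h=h_0,h_1,\dots,h_r=\pi$ assign the tuple
\[
\phi_{h_0,m_1}\circ\dots\circ\phi_{h_{r-1},m_r}[(\epsilon,\dots,\epsilon)] .
\]
This is a bijection from the plays from $h$ to $\pi$ onto the solutions of
$E(h,\pi)$. Moreover, $m_i$ belongs to the pairs of both $h_{i-1}$ and $h_i$. Its
operator gives it the total weight of the pair of $h_i$, and this exceeds all other
weights.
\end{theorem}
\begin{proof}
Fix a play. Let $x^{(r)}$ be the tuple of empty words and put
$x^{(i-1)}=\phi_{h_{i-1},m_i}[x^{(i)}]$. We show by downward induction that
$x^{(i)}$ solves $E(h_i,\pi)$, and that in $x^{(i)}$ the total weight of the pair of
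$h_i$ exceeds the weight of every single marker. For $i=r$ this follows from
Lemma~\ref{lem:main}(a) and $2>1$.

Suppose that it holds for some $i\ge1$. Let $g$ be the guide of $m_i$ in $h_{i-1}$.
In $h_i$ the markers $m_i$ and $g$ share a tile, so they are the pair of $h_i$. The
operator gives their total weight to $m_i$. By the induction hypothesis $m_i$ becomes
strictly heavier than all other markers. So $x^{(i-1)}$ solves $E(h_{i-1},\pi)$ by
Lemma~\ref{lem:main}(c). Furthermore, $m_i$ is in the pair of $h_{i-1}$. Indeed,
either it leaves its tile, which is still occupied afterwards, or it shares its tile
with $g$. As weights are positive, the pair of $h_{i-1}$ outweighs $m_i$, and hence
every marker. This completes the induction and proves the last two sentences of the
theorem.

The map is injective. Only the empty play yields the tuple of empty words. For any
other play $m_1$ is the unique heaviest marker, and $x^{(1)}$ is determined because
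the operators are injective. We conclude by induction on $r$.

The map is surjective. Given a solution, apply Lemma~\ref{lem:main}(b) as long as
some entry is non-empty. The total length decreases in every step, and by
Lemma~\ref{lem:main}(a) the last position is $\pi$.
\qed
\end{proof}

\section{Reduction step}\label{sec:step}
We now prove Lemma~\ref{lem:main}. The definitions are invariant under reversing all
words while exchanging $\cP$ with $\cS$, $p$ with $s$, $a_t$ with $b_t$, and $F_t$
with $G_t$. So it is enough to consider the move of a prefix marker. Throughout this
section
\[
c\in\cP,\qquad t=h(c),\qquad d=s(t),\qquad t'=h(d).
\]
Thus $d$ is the guide of $c$, the move takes $c$ from $t$ to $t'$, and
$F_t=a_tx_dF_{t'}$.

\subsection{A longest word is longer than the word of its guide}
The next lemma is the reason for using two different letters on each tile.

\begin{lemma}\label{lem:strict}
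Let $x$ solve $E(h,\pi)$, let $x_m$ be a non-empty entry of maximal length, and let
$g$ be the guide of $m$. Then $|x_m|>|x_g|$.
\end{lemma}
\begin{proof}
By symmetry let $m=c$, and assume that $|x_c|=|x_d|$. Since $x_ca_{\pi(c)}$ is a
prefix of $a_tx_dF_{t'}$, it is equal to $a_tx_d$. So the non-empty word $x_d$ ends
in $a_{\pi(c)}$. But $x_d$ is a suffix of $G_{t'}$, which ends in $b_{t'}$. This is a
contradiction.
\qed
\end{proof}

\subsection{The effect of a move on the infinite words}
The words $F_u$ do not depend on the positions or the entries of prefix markers. So
the move of $c$ does not affect them. It does change the words $G_u$, but only far
from their right ends.

\begin{lemma}\label{lem:agree}
Let $x=\phi_{h,c}[x']$ and $n=|x_c|$. Define $G_u$ from $h$ and $x$, and $G'_u$ from
$h'$ and $x'$. Suppose that $x_d$ is a suffix of $G_{t'}$ or of $G'_{t'}$. Then for
every tile $u$ the words $G_u$ and $G'_u$ have the same last $n$ letters. If
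$p(u)\ne c$, then they have the same last $n+1$ letters.
\end{lemma}
\begin{proof}
Suppose that $j\le n$ and that $G_v$ and $G'_v$ have the same last $j$ letters for
all tiles $v$. This is true for $j=0$. Consider a tile $u$.

If $p(u)=c'\ne c$, then
\[
G_u=G_{h(c')}\,x_{c'}b_u\qquad\text{and}\qquad G'_u=G'_{h(c')}\,x_{c'}b_u .
\]
So these words have the same last $j+1$ letters.

Now let $p(u)=c$ and $j<n$. Since $x_c=a_tx_dx'_c$ and $h'(c)=t'$, we have
\[
G_u=G_t\,a_tx_d\cdot x'_cb_u\qquad\text{and}\qquad G'_u=G'_{t'}\cdot x'_cb_u .
\]
Put $i=j-|x'_c|$. If $i\le0$, then the last $j+1$ letters agree. Otherwise
$i\le n-1-|x'_c|=|x_d|$, and we have to show that $G'_{t'}$ ends in the last $i$
letters of $x_d$. This is clear if $x_d$ is a suffix of $G'_{t'}$. If $x_d$ is a
suffix of $G_{t'}$, it follows from the hypothesis on $j$, because $i\le j$.

By induction the hypothesis holds for $j=n$. The first case, applied once more, gives
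the second assertion.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
(a) The word $F_u$ begins with $a_u$ and the word $G_u$ ends in $b_u$. So for the
tuple of empty words the conditions of $E(h,\pi)$ say that $h(m)=\pi(m)$ for all $m$.

For (b) and (c) let $m=c$. In (b) we have $|x_c|>|x_d|$ by Lemma~\ref{lem:strict},
and $x_c$ is a prefix of $a_tx_dF_{t'}$. Hence $x=\phi_{h,c}[x']$ for some tuple
$x'$. So in both parts $x_c=a_tx_dx'_c$, and we compare the conditions of $E(h,\pi)$
for $x$ with those of $E(h',\pi)$ for $x'$.

The prefix conditions are equivalent. The word $x_ca_{\pi(c)}$ is a prefix of
$F_t=a_tx_dF_{t'}$ if and only if $x'_ca_{\pi(c)}$ is a prefix of $F_{t'}$. For the
other prefix markers nothing changes.

We turn to the suffix conditions. The word $x_d=x'_d$ is a suffix of $G_{t'}$ in (b)
and of $G'_{t'}$ in (c). So Lemma~\ref{lem:agree} applies, with $n=|x_c|$. Let
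$e\in\cS$ and $u=h(e)=h'(e)$. The two conditions for $e$ ask whether the same word of
length $|x_e|+1$ is a suffix of $G_u$ and of $G'_u$, respectively. If $|x_e|<n$, they
are equivalent by Lemma~\ref{lem:agree}. This proves (c). In (b) it may also happen
that $|x_e|=n$. Then the guide $p(u)$ of $e$ is not $c$, by Lemma~\ref{lem:strict}
applied to $e$. So the second assertion of Lemma~\ref{lem:agree} gives the
equivalence. This proves (b).
\qed

\section{Length of shortest solutions}\label{sec:short}
Theorem~\ref{thm:plays} shows that the logarithm of the length of a shortest solution
is polynomially related to the length of a shortest play.

\begin{theorem}\label{thm:short}
Consider a tight board with $k$ tiles and target $\pi$, and a position $h$. The
system $\widehat E(h,\pi)$ has size $O(k^2)$ and is computable in polynomial time.
It is satisfiable if and only if there is a play from $h$ to $\pi$. If a shortest
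play has $r$ moves and a shortest solution has length $N$, then
\[
2^{\lfloor r/(k^2+2k)\rfloor}-1\;\le\;N\;\le\;O(k^2\,2^{r}) .
\]
\end{theorem}
\begin{proof}
The assertions on size and time are clear from the construction, and the one on
satisfiability follows from Theorem~\ref{thm:plays}.

An operator at most doubles the largest weight. So a play with $r$ moves gives
weights at most $2^r$. By Section~\ref{sec:prefix} the $O(k)$ additional variables of
$\widehat E(h,\pi)$ can be given values of length at most $k2^r$. This is the upper
bound.

For the lower bound take the play belonging to a solution of length $N$. Cut it into
\emph{runs}, which are maximal blocks of moves of one marker, and let $q$ be their
number. A run visits at most $k$ different positions. By removing repetitions we
obtain a play with at most $kq$ moves, so $q\ge r/k$.

Number the runs in the order in which their operators are applied, that is, starting
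at the end of the play. Let $W_i$ be the largest weight after run $i$. By
Theorem~\ref{thm:plays} it is the weight of the marker of this run. Suppose that the
runs $i<j$ have the same marker $m$. When the first operator of run $j$ is applied,
the pair consists of $m$ and the marker of run $j-1$, again by
Theorem~\ref{thm:plays}. Both have weight at least $W_i$, hence $W_j\ge2W_i$. There
are $k+1$ markers, so among any $k+2$ consecutive runs two have the same marker.
Therefore $N+1\ge2^{\lfloor q/(k+2)\rfloor}$.
\qed
\end{proof}

\begin{corollary}
Reachability on tight boards reduces in polynomial time to satisfiability of word
equations. The satisfiable systems $\widehat E(h,\pi)$ of tight boards have solutions
of length $2^{k^{O(1)}}$ if and only if shortest plays on tight boards have length
$k^{O(1)}$.
\end{corollary}

We do not know whether these equivalent statements are true.

\section{Applications}\label{sec:app}
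For $k\ge1$ let $E_k$ be the following system in the variables $X$, $Q$ and
$Y_t,P_t$ for $0\le t<k$:
\begin{align*}
Y_0\,a_0\,P_0&=a_0\,X\,Y_0,\\
Y_t\,a_t\,P_t&=a_t\,X &&(1\le t<k),\\
Q\,b_0\,X&=X\,Y_0\,b_1\,Y_1\,b_2\cdots Y_{k-1}\,b_0 .
\end{align*}
The system~\eqref{eq:intro} is $E_2$.

\begin{theorem}\label{thm:degrees}
Every system $E_k$ has a degree $\delta_k$, which is the same over all alphabets that
contain its constants. We have
\[
2=\delta_1<\delta_2<\delta_3<\cdots,\qquad
\delta_k\le\log_2k+4,\qquad \delta_2\le 8/3 .
\]
\end{theorem}

In particular $\delta_2$ is not an integer, and only $O(\log k)$ of the numbers
$\delta_1,\dots,\delta_k$ are integers. Before the proof we draw the main
consequence.

\begin{theorem}\label{thm:dense}
For every $\varepsilon>0$ there is $r_0$ such that for every real $r\ge r_0$ some
word equation has a degree in the interval $[r,r+\varepsilon]$.
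\end{theorem}
\begin{proof}
By Theorem~\ref{thm:degrees} there is $k$ such that $\eta=\delta_{k+1}-\delta_k$
satisfies $0<\eta<\varepsilon$. Take $n-j$ copies of $E_k$ and $j$ copies of
$E_{k+1}$ with disjoint variables. By Lemma~\ref{lem:sum} this system has degree
$n\delta_k+j\eta$. If $n\ge\delta_k/\eta$, then for $j=0,\dots,n$ these degrees lead
from $n\delta_k$ to at least $(n+1)\delta_k$ in steps of size $\eta$.
\qed
\end{proof}

The rest of the paper is the proof of Theorem~\ref{thm:degrees}. Implied constants
may depend on $k$.

\subsection{From solutions to words over two letters}
Consider the board with tiles $T=\mathbb Z/k\mathbb Z$, prefix markers $c_t$ for
$t\in T$, and a single suffix marker $d$. Let $s(t)=d$ and $p(t)=c_{t-1}$. Let $h$ be
the position with $h(c_t)=t$ and $h(d)=0$, and take $\pi=h$. This is tight. Write $X$
for $x_d$ and $Y_t$ for $x_{c_t}$. Then~\eqref{eq:FG} gives
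\[
F_0=(a_0X)^\omega,\qquad F_t=a_tXF_0,\qquad
G_0={}^\omega(Y_0b_1Y_1b_2\cdots Y_{k-1}b_0).
\]

Only the markers of the pair can move in a play from $h$ to $h$. Suppose that every
$c_u$ is on the tile $u$ and that $d$ is on the tile $t$. Then the pair is
$\{c_t,d\}$. The move of $c_t$ changes nothing, and we record it as $\sL$. The move
of $d$ takes it to $t-1$, and we record it as $\sR$. We write plays backwards, in the
order in which their operators are applied. So the plays from $h$ to $h$ correspond
to the words in
\[
\mathcal W_k=\{\,w\in\{\sL,\sR\}^* : k \text{ divides the number of letters }\sR
\text{ in }w\,\}.
\]
In this reading $\sR$ takes $d$ from a tile $t$ to $t+1$ and adds the weight of $c_t$
to that of $d$. The letter $\sL$ adds the weight of $d$ to that of $c_t$.

Let $x$ be the weight of $d$. Let $y_1,\dots,y_k$ be the weights of
$c_t,\dots,c_{t+k-1}$, where $t$ is the current tile of $d$. Then words act on weight
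vectors from the right by
\begin{align*}
(x;\,y_1,y_2,\dots,y_k)\,\sL&=(x;\,x+y_1,y_2,\dots,y_k),\\
(x;\,y_1,y_2,\dots,y_k)\,\sR&=(x+y_1;\,y_2,\dots,y_k,y_1).
\end{align*}
The initial vector is $\one=(1;1,\dots,1)$. By induction on $w$ the vector $\one w$
satisfies
\begin{equation}\label{eq:cone}
y_2,\dots,y_k\le x,\qquad\text{and also }y_1\le x\text{ unless $w$ ends in $\sL$.}
\end{equation}
Let $\nm w$ be the largest entry of $\one w$. Let $g(N)$ be the number of words
$w\in\{\sL,\sR\}^*$ with $\nm w\le N$. By~\eqref{eq:cone} appending a letter
increases the norm strictly, so $g(N)$ is finite. The action is linear and monotone,
and $\one\le\one u\le\nm u\one$. Hence
\begin{equation}\label{eq:sub}
\max(\nm u,\nm w)\le\nm{uw}\le\nm u\nm w,\qquad\nm\sL=\nm\sR=2 .
\end{equation}

\begin{lemma}\label{lem:transfer}
If $g(N)=\Theta(N^\delta)$, then $\mathcal W_k$ contains $\Theta(N^\delta)$ words of
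norm at most $N$, and $E_k$ has degree $\delta$.
\end{lemma}
\begin{proof}
Every word becomes an element of $\mathcal W_k$ when we append fewer than $k$ letters
$\sR$. This map is at most $k$-to-one and multiplies the norm by less than $2^k$.
This gives the first assertion.

By Section~\ref{sec:prefix}, the first equation of $E_k$ can be solved for $P_0$ if
and only if $Y_0a_0$ is a prefix of $F_0$. Likewise, the last one can be solved for
$Q$ if and only if $b_0X$ is a suffix of $G_0$. For $t\ne0$ the equation with $P_t$
can be solved if and only if $Y_ta_t$ is a prefix of $F_t$ and $|Y_t|\le|X|$. By
Theorem~\ref{thm:plays} and~\eqref{eq:cone} this inequality holds in every solution
of $E(h,h)$. The values of $Q$ and of the $P_t$ are uniquely determined. Therefore
the solutions of $E_k$ correspond bijectively to those of $E(h,h)$, and hence to the
words in $\mathcal W_k$.

Let the solution $\sigma$ correspond to $w$. We have $|P_0|=|X|$, next
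$|P_t|=|X|-|Y_t|$ for $t\ne0$, and $|Q|=k-1+\sum_t|Y_t|$. So
$\nm w-1\le|\sigma|\le4k\nm w$.
\qed
\end{proof}

\subsection{The norm is almost multiplicative}
A \emph{syllable} is a word $\sL^n\sR^m$ with $n,m\ge1$. Let $\Sigma$ be the set of
syllables. The free monoid $\Sigma^*$ consists of the empty word and of the words
that begin with $\sL$ and end in $\sR$. By~\eqref{eq:cone}, for $u\in\Sigma^*$ the
norm $\nm u$ is the first entry of $\one u$. Put $K=k+1$.

\begin{lemma}\label{lem:quasi}
For $u,w\in\Sigma^*$ and $n,m\ge1$ we have
\[
\nm{u\,\sL^n\sR^m}\ge\bigl(1+n\lceil m/k\rceil\bigr)\nm u
\qquad\text{and}\qquad
\nm{uw}\ge\nm u\nm w/K .
\]
\end{lemma}
\begin{proof}
In $\one u\sL^n$ we have $x=\nm u$ and $y_1\ge n\nm u$. The word $\sR^m$ adds this
entry $y_1$ to $x$ exactly $\lceil m/k\rceil$ times. This proves the first
inequality.

For an arbitrary word $w$ write the first entry of $(x;y_1,\dots,y_k)\,w$ as
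$\alpha_0x+\alpha_1y_1+\dots+\alpha_ky_k$. Putting a letter in front of $w$ changes
the coefficients as follows:
\[
\sL:\ (\alpha_0+\alpha_1;\ \alpha_1,\dots,\alpha_k),\qquad
\sR:\ (\alpha_0;\ \alpha_0+\alpha_k,\alpha_1,\dots,\alpha_{k-1}).
\]
The inequalities $\alpha_0+\alpha_k\ge\alpha_1\ge\dots\ge\alpha_k\ge0$ hold for the
empty word and are preserved by both changes. So if $w$ begins with $\sL$ or is
empty, then $\alpha_0$ is the largest coefficient. For $w\in\Sigma^*$ this gives
$\nm w=\sum_j\alpha_j\le K\alpha_0$. Finally, $\nm{uw}\ge\alpha_0\nm u$.
\qed
\end{proof}

In particular $\nm{\sL^n\sR^m}\ge nm/k$. Hence
\begin{equation}\label{eq:syll}
\sum_{v\in\Sigma}\nm v^{-s}<\infty\qquad\text{for all }s>1 .
\end{equation}
Define
\[
Z_k(s)=\sum_{w\in\{\sL,\sR\}^*}\nm w^{-s},\qquad
\delta_k=\inf\{\,s>0: Z_k(s)<\infty\,\}.
\]
The map $w\mapsto\sL w\sR$ is injective, has values in $\Sigma^*$, and multiplies the
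norm by at most $4$. So $Z_k(s)$ is finite if and only if the corresponding sum over
$\Sigma^*$ is finite.

\begin{lemma}\label{lem:log}
We have $\delta_1=2$ and $\delta_k\le\log_2k+4$.
\end{lemma}
\begin{proof}
For $k=1$ the vectors $\one w$ run exactly once through the pairs of coprime positive
integers, by Euclid's algorithm. So $g(N)=\Theta(N^2)$ and $\delta_1=2$.

Let $s=\log_2k+4$. By the first inequality of Lemma~\ref{lem:quasi} we have
$\sum_{w\in\Sigma^*}\nm w^{-s}\le\sum_{j\ge0}\rho^j$, where
\[
\rho=k\sum_{n,q\ge1}(1+nq)^{-s}
\le k\,2^{2-s}\sum_{n,q\ge1}(nq)^{-2}
=\frac14\Bigl(\frac{\pi^2}{6}\Bigr)^2<1 .
\]
Hence $Z_k(s)$ is finite.
\qed
\end{proof}

\subsection{The exact order of growth}
For $N\ge1$ the words of norm at most $N$ are closed under prefixes. They are the
inner nodes of a finite full binary tree. Let $\mathcal C_N$ be the set of its
leaves. It is a prefix code with $g(N)+1$ elements, all of norm at most $2N$.

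\begin{lemma}\label{lem:order}
If $\delta_k\ge2$, then $g(N)=\Theta(N^{\delta_k})$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_k$ and let $N\ge1$. Different sequences of words from
$\mathcal C_N$ have different products. So~\eqref{eq:sub} gives
$Z_k(s)\ge\sum_{j\ge0}\bigl(g(N)(2N)^{-s}\bigr)^j$. For $s>\delta$ it follows that
$g(N)<(2N)^s$. Thus
\begin{equation}\label{eq:upper}
g(N)\le(2N)^\delta .
\end{equation}

For the lower bound let $\mathcal D$ be the set of all words $uv$ with
$u\in\Sigma^*$, $v\in\Sigma$ and $\nm u\le N<\nm{uv}$. Put
$D(s)=\sum_{w\in\mathcal D}\nm w^{-s}$. By~\eqref{eq:sub} and~\eqref{eq:syll} this
series converges for $s>1$, and so it is continuous there. Reading syllables from the
left, we can write every element of $\Sigma^*$ as a product of words from
$\mathcal D$ followed by a word of norm at most $N$. By Lemma~\ref{lem:quasi},
\[
\sum_{w\in\Sigma^*}\nm w^{-s}\le g(N)\sum_{j\ge0}\bigl(K^sD(s)\bigr)^j .
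\]
For $1<s<\delta$ the left side is infinite, hence $K^sD(s)\ge1$. By continuity
$D(\delta)\ge K^{-\delta}$.

Put $\gamma=\delta-\frac12$, so that $\gamma>1$. For $uv\in\mathcal D$ as above we
have
\[
\nm{uv}^{-\delta}\le N^{-1/2}\nm{uv}^{-\gamma}
\le N^{-1/2}K^\gamma\nm u^{-\gamma}\nm v^{-\gamma}.
\]
Sum over $\mathcal D$ and use~\eqref{eq:syll} for $\gamma$. We obtain a constant
$c>0$, independent of $N$, such that
\[
\sum_{\nm u\le N}\nm u^{-\gamma}\ge c\,N^{1/2}.
\]
On the other hand, split the range of norms into dyadic intervals and
use~\eqref{eq:upper}. This gives a constant $C$ with
$\sum_{\nm u\le M}\nm u^{-\gamma}\le CM^{1/2}$ for all $M>0$. Fix $\theta\in(0,1)$
with $C\theta^{1/2}\le c/2$. Then the words with $\theta N<\nm u\le N$ contribute at
least $\frac c2N^{1/2}$ to the sum above. Hence
$g(N)(\theta N)^{-\gamma}\ge\frac c2N^{1/2}$, that is,
$g(N)\ge\frac c2\theta^\gamma N^\delta$.
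\qed
\end{proof}

\subsection{One more tile increases the degree}
We write $\nm w_k$ when the number of tiles matters.

\begin{lemma}\label{lem:mono}
If $\delta_k\ge2$, then $\delta_{k+1}>\delta_k$.
\end{lemma}
\begin{proof}
For $w\in\mathcal W_k$ let $\iota(w)\in\mathcal W_{k+1}$ arise by doubling every
$k$-th letter $\sR$. On the board with tiles $0,\dots,k$ the word $\iota(w)$ imitates
$w$. The marker $d$ passes the new tile $k$, but no letter $\sL$ is used there. So
$c_k$ keeps the weight $1$, and this weight is added to $d$ immediately after that of
$c_{k-1}$.

Compare this with the action of $w$ on the board with $k$ tiles, where we let
$c_{k-1}$ start with weight $2$ instead of $1$. After corresponding prefixes the
weights of $d,c_0,\dots,c_{k-2}$ agree. The weight of $c_{k-1}$ on the small board is
the sum of the weights of $c_{k-1}$ and $c_k$ on the large one. Therefore
$\nm{\iota(w)}_{k+1}\le2\nm w_k$.

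The word $z=\sR^k\sL\sR\in\mathcal W_{k+1}$ uses one letter $\sL$ on the tile $k$. In
a product $\iota(w_1)z\cdots\iota(w_j)z$ the letters $\sL$ used on this tile locate
the factors $z$. So the product determines $w_1,\dots,w_j\in\mathcal W_k$.
By~\eqref{eq:sub},
\[
Z_{k+1}(s)\ge\sum_{j\ge0}
\Bigl(\bigl(2\nm z_{k+1}\bigr)^{-s}\sum_{w\in\mathcal W_k}\nm w_k^{-s}\Bigr)^j .
\]
By Lemmas~\ref{lem:order} and~\ref{lem:transfer} the inner sum diverges for
$s=\delta_k$. By monotone convergence it tends to infinity as $s$ decreases to
$\delta_k$. Hence $Z_{k+1}(s)=\infty$ for some $s>\delta_k$.
\qed
\end{proof}

Since $\delta_1=2$, induction shows that the sequence $(\delta_k)$ is strictly
increasing and that Lemma~\ref{lem:order} applies to every $k$. By
Lemma~\ref{lem:transfer} the system $E_k$ has degree $\delta_k$. In view of
Lemma~\ref{lem:log}, the next lemma completes the proof of
Theorem~\ref{thm:degrees}.

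\subsection{Two tiles}
\begin{lemma}
We have $\delta_2\le8/3$.
\end{lemma}
\begin{proof}
For a positive vector $v=(x;y,z)$ we have $v\sL=(x;x+y,z)$ and $v\sR=(x+y;z,y)$. Put
\[
H(v)=\frac1{x\,(y+z)\,(x+y)^{2/3}} .
\]
We claim that
\begin{equation}\label{eq:H}
H(v\sL)+H(v\sR)\le H(v)\qquad\text{whenever }z\le x .
\end{equation}
By homogeneity assume that $x+y=1$. Let $\mu=(1+x)^{-2/3}$ and $\tau=1/(1+z)$. Then
$1/(1+x)\le\tau\le1$. Using $\tau^{2/3}\le(1+2\tau)/3$ we get
\[
\frac{H(v\sL)+H(v\sR)}{H(v)}=\mu(1-x\tau)+x\tau^{2/3}
\le\mu(1-x\tau)+\frac{x(1+2\tau)}3 .
\]
The right side is affine in $\tau$, so it suffices to check the two endpoints. For
$\tau=1$ its value is $\mu(1-x)+x\le1$. For $\tau=1/(1+x)$ its value is
$(\mu+x+x^2/3)/(1+x)$. The function $\mu$ is convex in $x\in[0,1]$. It equals $1$ at
$x=0$ and $2^{-2/3}<2/3$ at $x=1$. So $\mu\le1-x/3\le1-x^2/3$, and the second value
is at most $1$ as well. This proves~\eqref{eq:H}.

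By~\eqref{eq:cone} the inequality~\eqref{eq:H} holds for all vectors $v=\one w$.
Apply it at every inner node of the tree with leaves $\mathcal C_N$. This gives
$\sum_{w\in\mathcal C_N}H(\one w)\le H(\one)$. At a leaf all entries are at most
$2N$, so $H(\one w)\ge(4N)^{-8/3}$. Hence $g(N)=O(N^{8/3})$, and
$\delta_2\le8/3$ by Lemma~\ref{lem:order}.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahs24}
M.~Artigiani, P.~Hubert, and A.~Skripchenko.
\newblock Renormalization for Bruin--Troubetzkoy ITMs.
\newblock Preprint, 2024.

\bibitem{bar94}
A.~Baragar.
\newblock Asymptotic growth of Markoff--Hurwitz numbers.
\newblock {\em Compositio Mathematica}, 94:1--18, 1994.

\bibitem{bk95}
M.~Boshernitzan and I.~Kornfeld.
\newblock Interval translation mappings.
\newblock {\em Ergodic Theory and Dynamical Systems}, 15:821--832, 1995.

\bibitem{bt03}
H.~Bruin and S.~Troubetzkoy.
\newblock The Gauss map on a class of interval translation mappings.
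\newblock {\em Israel Journal of Mathematics}, 137:125--148, 2003.

\bibitem{cde16}
L.~Ciobanu, V.~Diekert, and M.~Elder.
\newblock Solution sets for equations over free groups are EDT0L languages.
\newblock {\em International Journal of Algebra and Computation}, 26:843--886, 2016.

\bibitem{dm20}
J.~D. Day and F.~Manea.
\newblock On the structure of solution sets to regular word equations.
\newblock In {\em ICALP 2020}, volume 168 of {\em LIPIcs}, 2020.

\bibitem{djp16}
V.~Diekert, A.~Je\.z, and W.~Plandowski.
\newblock Finding all solutions of equations in free groups and monoids with
involution.
\newblock {\em Information and Computation}, 251:263--286, 2016. arXiv:1405.5133.

\bibitem{dnt25}
V.~Diekert, S.~Natterer, and A.~Thumm.
\newblock Quadratic word equations with regular constraints and the exponent of
periodicity.
\newblock arXiv:2511.08208, 2025.

\bibitem{gmr19}
A.~Gamburd, M.~Magee, and R.~Ronan.
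\newblock An asymptotic formula for integer points on Markoff--Hurwitz varieties.
\newblock {\em Annals of Mathematics}, 190:751--809, 2019.

\bibitem{gen17}
M.~Gendulphe.
\newblock What's wrong with the growth of simple closed geodesics on nonorientable
hyperbolic surfaces.
\newblock arXiv:1706.08798, 2017.

\bibitem{ip00}
L.~Ilie and W.~Plandowski.
\newblock Two-variable word equations.
\newblock {\em Theoretical Informatics and Applications}, 34:467--501, 2000.

\bibitem{jez16}
A.~Je\.z.
\newblock Recompression: a simple and powerful technique for word equations.
\newblock {\em Journal of the ACM}, 63(1), 2016.

\bibitem{mak77}
G.~S. Makanin.
\newblock The problem of solvability of equations in a free semigroup.
\newblock {\em Math. Sbornik}, 103:147--236, 1977.

\bibitem{pla04}
W.~Plandowski.
\newblock Satisfiability of word equations with constants is in PSPACE.
\newblock {\em Journal of the ACM}, 51:483--496, 2004.

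\bibitem{pr98}
W.~Plandowski and W.~Rytter.
\newblock Application of Lempel--Ziv encodings to the solution of word equations.
\newblock In {\em ICALP 1998}, volume 1443 of {\em LNCS}, pages 731--742, 1998.

\bibitem{rau79}
G.~Rauzy.
\newblock \'Echanges d'intervalles et transformations induites.
\newblock {\em Acta Arithmetica}, 34:315--328, 1979.

\bibitem{yon26}
Y.~Yonemoto.
\newblock Quadratic word equations with a linear side: polynomial Nielsen graph
diameter and NP-completeness.
\newblock arXiv:2609.21785, 2026.

\end{thebibliography}
\end{document}
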